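\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Prob{{\mathbb P}}
\def\Event{{\mathcal E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\spn}{span}

\title[Powers of Gaussian matrices]{An elementary proof of the Huang--Tikhomirov estimates for powers of Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n\times n$ matrix with independent standard real Gaussian entries.
Huang and Tikhomirov proved that, for fixed $k$ and all $t\geq 1$, both the spectral norm and the
Hilbert--Schmidt norm of $G^{-k}$ exceed $t^k\sqrt n$ with probability of order $1/t$.
We give a short self-contained proof with explicit constants.
The upper bound is a union bound over $k$ vectors, and the lower bound comes from writing $G^{-k}$
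as a polynomial in the reciprocal of a single Gaussian distance.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an $n\times n$ matrix whose entries are independent standard real Gaussian variables.
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix,
and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.
The smallest singular value $s_{\min}(G)=1/\|G^{-1}\|$ measures how sensitive the system $Gx=b$ is to errors in $b$.
Edelman \cite{Edelman} and Szarek \cite{Szarek} showed that for $t\in(0,1]$ the probability of the event
$\{s_{\min}(G)\leq t\,n^{-1/2}\}$ lies between two constant multiples of $t$.

For the power $G^k$, submultiplicativity of the norm suggests the scale $n^{-k/2}$.
Huang and Tikhomirov \cite{HT} discovered that the correct scale is still $n^{-1/2}$,
and determined the small ball probabilities up to factors depending on $k$.
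Their proof, the only one we are aware of, passes to products of diagonal and Haar orthogonal matrices
and estimates the moments of their entries by a combinatorial expansion.
It combines these estimates with a tail bound for $\|G^{-1}\|_{HS}$ from \cite{Tikhomirov},
the Edelman--Szarek theorem, and an analysis of the joint density of the singular values of $G$.
The purpose of this note is to prove their theorem without any of these ingredients.
We obtain it in the following form.

\begin{theor}\label{thm: main}
For all integers $n,k\geq 1$ and all $t\geq 1$,
$$
\frac{10^{-4}}{k\,t}\leq \Prob\big\{\|G^{-k}\|\geq t^k\sqrt n\big\}
\leq \Prob\big\{\|G^{-k}\|_{HS}\geq t^k\sqrt n\big\}\leq \frac{11\,k^{3/2}}{t}.
$$
Consequently, for all $t\in(0,1]$,
$$
10^{-4}k^{-1}\,t\leq \Prob\big\{s_{\min}(G^k)\leq t^k\,n^{-1/2}\big\}\leq 11\,k^{3/2}\,t.
$$
\end{theor}

The idea is as follows. To compute $G^{-k}x$ for a unit vector $x$, one has to apply $G^{-1}$ to at most $k$ orthonormal vectors.
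Although these vectors depend on $G$, their images are distributed as the columns of $G^{-1}$, which typically have length of order one.
This gives the upper bound. For the lower bound, we resample the distance from the first row of $G$
to the span of the other rows. This moves $G^{-1}$ along a line with a rank one direction.

The individual devices are not new.
Testing an inverse matrix on an independent random vector is the method of Sankar, Spielman and Teng \cite{SST};
for the Hilbert--Schmidt norm, see \cite{APSSS}.
The first assertion of Proposition~\ref{prop: main} below is the Householder reduction of an invariant ensemble,
as in \cite{Trotter,KN}. It is also a form of the principle that adaptive matrix--vector queries to such an ensemble
behave like fixed ones (see, for example, \cite{SWYZ}).
The second assertion is a Gaussian version of an argument of Rudelson and Vershynin \cite{RV}.
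Finally, a polynomial is bounded from below through its leading coefficient already in \cite{HT},
where the polynomial is a conditional second moment and the variable is $1/s_{\min}(G)$.
What we add is the use of the Householder reduction for $G^{-1}$ in place of the moment expansion,
and a choice of variable which is independent of all the coefficients of the polynomial.

\section{Proof}

Set $A:=G^{-1}$, and let $e_1,\dots,e_n$ be the standard basis of $\R^n$.
For every fixed orthogonal matrix $V$ we have $AV=(V^\top G)^{-1}\eqd A$; in particular, the columns of $A$ are exchangeable.

We start with the classical Bartlett decomposition.
Orthonormalizing the rows of $G$ from the last to the first, we get $G=TU$,
where $U$ is orthogonal and $T$ is upper triangular with positive diagonal.
Replacing $G$ with $GV$ preserves $T$ and replaces $U$ with $UV$, so $U$ is Haar distributed and independent of $T$.
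The $j$-th row of $T$ records the coordinates of the $j$-th row of $G$ in an orthonormal system determined by the rows below it,
and the length of its projection onto the remaining $j$ dimensions.
Hence the entries of $T$ are independent, those above the diagonal are standard Gaussian, and $T_{jj}^2$ has the $\chi^2_j$ distribution.
Write
$$
T=\begin{pmatrix}s&b^\top\\0&D\end{pmatrix},\quad
B:=U^\top\begin{pmatrix}0&0\\0&D^{-1}\end{pmatrix},\quad
v:=U^\top e_1,\quad w^\top:=(1,\,-b^\top D^{-1}),
$$
where $s=T_{11}$ (for $n=1$, take $B=0$ and $w=1$). Inverting $T$ gives
\begin{equation}\label{eq: rank one}
A=B+s^{-1}\,v w^\top.
\end{equation}
Here $s$ is distributed as the absolute value of a standard Gaussian variable and is independent of $(B,v,w)$,
while $v$ is uniform on the sphere $S^{n-1}$ and is independent of $w$.
Since $Ae_1=v/s$ and the density of $s$ is at most $1$, exchangeability gives
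\begin{equation}\label{eq: column}
\Prob\{\|Ae_j\|\geq t\}=\Prob\{s\leq 1/t\}\leq 1/t,\quad t>0,\quad j\leq n.
\end{equation}

We will also use, twice, the following standard fact: if $M$ is a fixed matrix with $n$ columns and $\theta$ is uniform on $S^{n-1}$, then
\begin{equation}\label{eq: sphere}
\Prob\Big\{\|M\theta\|\geq \frac{\|M\|_{HS}}{2\sqrt n}\Big\}\geq \frac{3}{16}.
\end{equation}
Indeed, $Z:=\|M\theta\|^2$ is distributed as $\sum_i\lambda_i\theta_i^2$, where $\lambda_i\geq 0$ are the eigenvalues of $M^\top M$.
As $\E\theta_i^2=1/n$ and $\E\theta_i^2\theta_j^2\leq\E\theta_1^4\leq 3/n^2$, we have
$\E Z=\|M\|_{HS}^2/n$ and $\E Z^2\leq 3(\E Z)^2$. The Paley--Zygmund inequality now gives $\Prob\{Z\geq \E Z/4\}\geq 3/16$.

\begin{prop}\label{prop: main}
With $A$ and $w$ as above, the following hold.
\begin{itemize}
\item For every fixed $x\in S^{n-1}$ there is a random orthogonal matrix $Q$ with columns $q_1=x,q_2,\dots,q_n$ such that $AQ\eqd A$ and
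$$
Aq_j\in\spn\{q_1,\dots,q_{j+1}\}\quad\mbox{for all }j<n.
$$
\item $\Prob\big\{\|w\|\geq \sqrt n/3\big\}\geq 1/8$.
\end{itemize}
\end{prop}

We first deduce the theorem, and then verify the proposition.

\subsection{Proof of Theorem~\ref{thm: main}}

The middle inequality holds because $\|\cdot\|\leq\|\cdot\|_{HS}$, and the statement about $s_{\min}(G^k)=1/\|A^k\|$
follows on replacing $t$ with $1/t$. It remains to prove the two outer inequalities.

\smallskip
{\it The upper bound.}
Fix $x\in S^{n-1}$, take $Q$ from Proposition~\ref{prop: main}, and set $m:=\min(k,n)$.
The vectors $x,Ax,\dots,A^{k-1}x$ all belong to $\spn\{q_1,\dots,q_m\}$.
By the Cauchy--Schwarz inequality, the restriction of $A$ to this subspace has norm at most $\sqrt k\,\max_{j\leq m}\|Aq_j\|$. Therefore
$$
\|A^kx\|\leq\Big(\sqrt k\,\max_{j\leq m}\|Aq_j\|\Big)^k.
$$
Since $Aq_j\eqd Ae_j$, the union bound and \eqref{eq: column} yield
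$$
\Prob\big\{\|A^kx\|\geq t^k\big\}\leq k^{3/2}/t,\quad t>0.
$$
Now let $\theta$ be uniform on $S^{n-1}$ and independent of $A$.
Using \eqref{eq: sphere} conditionally on $A$, and then the last estimate conditionally on $\theta$, we obtain
$$
\frac{3}{16}\,\Prob\big\{\|A^k\|_{HS}\geq t^k\sqrt n\big\}
\leq\Prob\big\{\|A^k\theta\|\geq (t/2)^k\big\}\leq \frac{2k^{3/2}}{t}.
$$
As $32/3<11$, the upper bound follows.

\smallskip
{\it The lower bound.}
By the second assertion of Proposition~\ref{prop: main}, and by \eqref{eq: sphere} applied conditionally on $w$
with $M=w^\top$ and $\theta=v$, the event
$$
\Event:=\big\{\|w\|\geq\sqrt n/3\ \mbox{ and }\ |\langle v,w\rangle|\geq 1/6\big\}
$$
has probability at least $3/128$.
Condition on a realization of $(B,v,w)$ in $\Event$; this does not affect the distribution of $s$. Consider the polynomial
$$
p(y):=\big\langle v,\,(B+y\,vw^\top)^k\,w\big\rangle\big/\|w\|.
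$$
By \eqref{eq: rank one}, $\|A^k\|\geq|p(1/s)|$.
The polynomial has degree $k$, and its leading coefficient $\langle v,w\rangle^{k-1}\|w\|$ is at least $6^{-k}\sqrt n$ in absolute value.
Hence $\|A^k\|\geq t^k\sqrt n$ whenever $1/s$ is at distance at least $6t$ from each of the $k$ complex roots of $p$.

Each root rules out an interval of length at most $12t$, so the admissible points of $[kt,25kt]$ form a set of measure at least $12kt$.
The density of $1/s$ at a point $y\geq1$ is
$$
\sqrt{2/\pi}\;y^{-2}e^{-1/(2y^2)}\geq \frac{1}{3y^2}.
$$
Consequently,
$$
\Prob\big\{\|A^k\|\geq t^k\sqrt n\big\}\geq\frac{3}{128}\cdot\frac{12kt}{3\,(25kt)^2}\geq\frac{10^{-4}}{k\,t}.\eqno\qed
$$

\subsection{Proof of Proposition~\ref{prop: main}}

Let ${\mathcal O}_j$ be the group of orthogonal matrices fixing each of $e_1,\dots,e_j$.
Multiplying a matrix on the right by an element of ${\mathcal O}_j$ does not change its first $j$ columns.
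We claim that if $X\eqd A$, and $R(X)\in{\mathcal O}_j$ is a Borel function of the first $j$ columns of $X$, then
\begin{equation}\label{eq: adapted}
X\,R(X)\eqd A.
\end{equation}
Indeed, let $V$ be Haar distributed on ${\mathcal O}_j$ and independent of $X$.
Then $XV\eqd X$ and $R(XV)=R(X)$; moreover, given $X$, the matrix $VR(X)$ is again Haar distributed on ${\mathcal O}_j$.
Thus $XR(X)\eqd XVR(X)\eqd XV\eqd A$.

To prove the first assertion, we construct by induction on $j=1,\dots,n$ an orthogonal matrix $Q=(q_1,\dots,q_n)$ with $q_1=x$ such that
\begin{itemize}
\item[(a)] $AQ\eqd A$;
\item[(b)] $Q$ is a Borel function of $Aq_1,\dots,Aq_{j-1}$;
\item[(c)] $Aq_i\in\spn\{q_1,\dots,q_{i+1}\}$ for all $i<j$.
\end{itemize}
For $j=1$, any fixed orthogonal matrix with first column $x$ will do.
Suppose that $Q$ has been constructed for some $j<n$.
Let $z$ be the orthogonal projection of $Q^\top Aq_j$ onto $\spn\{e_{j+1},\dots,e_n\}$,
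and let $R\in{\mathcal O}_j$ be the reflection exchanging $z$ and $\|z\|e_{j+1}$ (the identity, if these vectors coincide).
By (b), $R$ is a Borel function of $Aq_1,\dots,Aq_j$, which are the first $j$ columns of $AQ$.
So $AQR\eqd A$ by \eqref{eq: adapted}.
Further, $QR$ has the same first $j$ columns as $Q$, it is a Borel function of $Aq_1,\dots,Aq_j$, and
$(QR)^\top Aq_j\in\spn\{e_1,\dots,e_{j+1}\}$.
Hence $QR$ satisfies (a)--(c) with $j+1$ in place of $j$. The case $j=n$ is the first assertion.

We turn to the second assertion. Since $w_1=1$, we may assume that $n\geq2$.
From $B^\top v=0$ and \eqref{eq: rank one} we get $w=sA^\top v$, that is,
$w_j=\langle Ae_j,Ae_1\rangle/\|Ae_1\|^2$.
The columns of $A$ are exchangeable, so $w_2,\dots,w_n$ have the same distribution.
As $D$ is upper triangular, $w_2=-T_{12}/T_{22}$, and $T_{22}^2$ is exponential with mean $2$. Therefore
$$
\Prob\{|w_2|\geq1\}=1-\E\, e^{-T_{12}^2/2}=1-2^{-1/2}>1/4.
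$$
Let $N$ be the number of indices $j\leq n$ with $|w_j|\geq1$. Then
$$
n/4\leq\E N\leq n/9+n\,\Prob\{N\geq n/9\},
$$
so with probability at least $5/36>1/8$ we have $\|w\|^2\geq N\geq n/9$.\qed

\subsection{Further remarks}

The proof of the upper bound uses the Gaussian distribution only through \eqref{eq: column} and invariance.
For any $n\times n$ random matrix $A$ such that $AV\eqd A$ for all orthogonal $V$, it gives
$$
\Prob\big\{\|A^k\|_{HS}\geq t^k\sqrt n\big\}\leq\frac{16k}{3}\,\Prob\Big\{\|Ae_1\|\geq\frac{t}{2\sqrt k}\Big\},\quad t>0.
$$

The factor $1/k$ in the lower bound can be removed at the price of quoting a theorem of P\'olya (see \cite{AZ}):
if $f$ is a monic polynomial of degree $k$, then $\{y\in\R:\,|f(y)|\leq r^k\}$ has measure at most $4r$.
Taking $r=6t$ and working on the interval $[t,26t]$, we get
$\Prob\{\|G^{-k}\|\geq t^k\sqrt n\}\geq c/t$ with a universal constant $c>0$.

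Both halves of the argument depend on orthogonal invariance, and they do not address
the conjecture made in \cite{HT} for matrices with general i.i.d.\ entries.

\begin{thebibliography}{99}

\bibitem{AZ}
M. Aigner and G. M. Ziegler, {\it Proofs from THE BOOK}, 6th ed., Springer, Berlin, 2018, chapter ``A theorem of P\'olya on polynomials''.

\bibitem{APSSS}
M. Aizenman, R. Peled, J. Schenker, M. Shamis and S. Sodin, Matrix regularizing effects of Gaussian perturbations,
Commun. Contemp. Math. {\bf 19} (2017), 1750028. arXiv:1509.01799.

\bibitem{Edelman}
A. Edelman, Eigenvalues and condition numbers of random matrices, SIAM J. Matrix Anal. Appl. {\bf 9} (1988), 543--560.

\bibitem{HT}
H. Huang and K. Tikhomirov, A remark on the smallest singular value of powers of Gaussian matrices,
Electron. Commun. Probab. {\bf 25} (2020). arXiv:1910.03702.

\bibitem{KN}
R. Killip and I. Nenciu, Matrix models for circular ensembles, Int. Math. Res. Not. (2004), no.~50, 2665--2701. arXiv:math/0410034.

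\bibitem{RV}
M. Rudelson and R. Vershynin, The least singular value of a random square matrix is $O(n^{-1/2})$,
C. R. Math. Acad. Sci. Paris {\bf 346} (2008), 893--896. arXiv:0805.3407.

\bibitem{SST}
A. Sankar, D. A. Spielman and S.-H. Teng, Smoothed analysis of the condition numbers and growth factors of matrices,
SIAM J. Matrix Anal. Appl. {\bf 28} (2006), 446--476.

\bibitem{SWYZ}
X. Sun, D. P. Woodruff, G. Yang and J. Zhang, Querying a matrix through matrix-vector products, arXiv:1906.05736.

\bibitem{Szarek}
S. J. Szarek, Condition numbers of random matrices, J. Complexity {\bf 7} (1991), 131--149.

\bibitem{Tikhomirov}
K. Tikhomirov, Invertibility via distance for non-centered random matrices with continuous distributions, arXiv:1707.09656.

\bibitem{Trotter}
H. F. Trotter, Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o},
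Adv. Math. {\bf 54} (1984), 67--82.

\end{thebibliography}
\end{document}
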